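# A length-count proof of the Arf criterion for generalized Gorenstein rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celikbas, Celikbas, Goto and Taniguchi proved that a one-dimensional generalized Gorenstein local ring $R$ is Arf if and only if it has minimal multiplicity and the blow-up $S$ of its canonical ideal has multiplicity at most two at every maximal ideal. We give a short direct proof in the same generality. One length count shows that the conductor of $S$ in $R$ is $x^NS$, where $x$ is a reduction of the maximal ideal. Both implications then follow from the definition of an Arf ring, with no induction along a sequence of blow-ups.

## 1. Introduction

Throughout, $(R,\mathfrak m)$ is a one-dimensional Cohen–Macaulay local ring with total quotient ring $Q$, and $I$ is a canonical ideal having a parameter ideal $(a)$ as a reduction. Put
$$K=a^{-1}I,\qquad S=R[K],\qquad \mathfrak c=R:S,\qquad N=\ell(R/\mathfrak c).$$
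Colons are taken in $Q$, and $\ell$ denotes length over $R$. We write $e(-)$ for multiplicity and $\mu(-)$ for the minimal number of generators. The ring $R$ has *minimal multiplicity* if $\mu(\mathfrak m)=e(R)$.

An ideal is *regular* if it contains a nonzerodivisor. A regular ideal $J$ is *stable* if $J^2=zJ$ for some $z\in J$. The ring $R$ is *Arf* if all its integrally closed regular ideals are stable [11].

As in [4], $R$ is *generalized Gorenstein* if either it is Gorenstein, or there are an $\mathfrak m$-primary ideal $\mathfrak a$ and an exact sequence
$$0\longrightarrow R\xrightarrow{\ \varphi\ }K\longrightarrow C\longrightarrow 0$$
such that $\varphi\otimes R/\mathfrak a$ is injective and $C$ is an Ulrich module with respect to $\mathfrak a$. The last condition means that $C$ is Cohen–Macaulay, $e^0_{\mathfrak a}(C)=\ell(C/\mathfrak aC)$, and $C/\mathfrak aC$ is free over $R/\mathfrak a$. This class of rings is due to Goto and Kumashiro [7].

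**Theorem** (Celikbas–Celikbas–Goto–Taniguchi [4, Theorem 1.1]). *Let $R$ be generalized Gorenstein. Then $R$ is Arf if and only if $R$ has minimal multiplicity and $e(S_M)\le 2$ for every maximal ideal $M$ of $S$.*

We follow the numbering of the arXiv version of [4]. Its Theorem 1.1 misprints $S$ as $I/a$. The definition used in its proof, given in Setup 3.1, is $S=R[I/a]$.

### Previous work

The theorem extends a result of Barucci and Fröberg on numerical semigroups [1]. The only proof of the full theorem that I know is the one in [4]. It shows by induction on $N$ that $S$ is the $N$-th iterated blow-up of $R$, and follows the Arf property along this tower. It uses:

1. the theorem of Goto and Kumashiro that transfers the generalized Gorenstein property from $R$ to $\mathfrak m:\mathfrak m$ and lowers $N$ by one [7];
2. the theorem of Goto, Matsuoka and Phuong on when $\mathfrak m:\mathfrak m$ is Gorenstein [8, Theorem 5.1];
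3. a description of the canonical module of $\mathfrak m:\mathfrak m$ and of its blow-up [5];
4. Lipman's characterization of Arf rings by their infinitely near local rings [11, Theorem 2.2];
5. a result on birational extensions of rings of multiplicity two [9, 12.2].

For complete domains, the "only if" half also follows from arguments of Esentepe [6, §3], even without the generalized Gorenstein hypothesis. Those arguments rest on the theory of reflexive modules and trace ideals over Arf rings.

### What is new

The contribution of this note is a proof that uses none of (1)–(5), no induction, and no ring between $R$ and $S$. It makes no assumption on the residue field, completeness or reducedness.

The main step is the following. If $\mathfrak m^2=x\mathfrak m$, then the obvious inclusion $x^NS\subseteq\mathfrak c$ is an equality, because both ideals have colength $Ne(R)$ in $S$. The rest of the structure of $R$ that we need is read off from this equality.

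I do not claim the equality itself as new. It is implicit in the structure theory of [7], which describes $\mathfrak c$ together with theorem (1). The point is that it can be proved first, by counting, and that it makes the tower unnecessary. Lemmas 1 and 3 below are known, and we prove them so that the whole argument is on the page. As a by-product, Section 5 removes all but one of the membership conditions from the numerical semigroup criterion of [4].

## 2. Standard facts

A *fractional ideal* is a finitely generated submodule of the total quotient ring that contains a nonzerodivisor. We use three standard facts, none of which concerns Arf rings or generalized Gorenstein rings.

**(F1) Canonical duality** ([10], [3, §3.3]). We have $K:K=R$, and
$$\ell(X/Y)=\ell\big((K:Y)/(K:X)\big)$$
for fractional ideals $Y\subseteq X$. The type $r=\mu(K)$ is the length of the socle of $R/xR$, for any nonzerodivisor $x\in\mathfrak m$.

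**(F2) Multiplicity** ([3, Chapter 4]). Let $(A,\mathfrak n)$ be a one-dimensional Cohen–Macaulay local ring, $X$ a fractional ideal of $A$, and $x\in\mathfrak n$ a nonzerodivisor. Then
$$\mu_A(X)\le e(A)\le \ell_A(A/xA)=\ell_A(X/xX).$$
The second inequality is an equality if $xA$ is a reduction of $\mathfrak n$.

**(F3) Minimal multiplicity** ([11, §1]). The ring $R$ has minimal multiplicity if and only if $\mathfrak m^2=x\mathfrak m$ for some $x\in\mathfrak m$. This holds for every residue field. When $\mathfrak m$ has a principal reduction, it is immediate from (F2) with $X=\mathfrak m$.

Note that if $J$ is regular and $J^2=zJ$, then $z$ is a nonzerodivisor.

Since $(a)$ is a reduction of $I$, we have $1\in K$ and $S=K^n$ for all large $n$. Thus $S$ is a finite $R$-module. It is therefore semilocal, its Jacobson radical contains $\mathfrak m$, and each $S_M$ is Cohen–Macaulay of dimension one. The conductor $\mathfrak c$ is an ideal of both $R$ and $S$, and
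$$\mathfrak c=(K:K):S=K:KS=K:S. \tag{$*$}$$

## 3. Three lemmas

The first lemma unwinds the definition of a generalized Gorenstein ring; compare [7, §4].

**Lemma 1.** *If $R$ is generalized Gorenstein but not Gorenstein, then $\ell(S/\mathfrak c)=(r+1)N$.*

*Proof.* The element $u=\varphi(1)$ has zero annihilator, so it is a unit of $Q$. Put $L=u^{-1}K$. Then $R\subseteq L$, and $C\cong L/R$ is nonzero of finite length. Hence $e^0_{\mathfrak a}(C)=\ell(C)$, and the Ulrich condition says that $\mathfrak aL\subseteq R$ and that $L/R$ is free over $R/\mathfrak a$. In particular $R:L=\mathfrak a$. The injectivity of $\varphi\otimes R/\mathfrak a$ says that $R\cap\mathfrak aL=\mathfrak a$. Thus $\mathfrak aL=\mathfrak a$.

The chain $L\subseteq L^2\subseteq\cdots$ lies in the finite $R$-module $\mathfrak a:\mathfrak a$, so it is eventually constant. Since $L^n=u^{-n}S$ for large $n$, we get $uS=S$, and so $L^n=S$ for large $n$. It follows that $\mathfrak aS=\mathfrak a$. Hence $\mathfrak a\subseteq R:S\subseteq R:L=\mathfrak a$, that is, $\mathfrak a=\mathfrak c$.

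Since $1\notin\mathfrak mS\supseteq\mathfrak mL$, the free $R/\mathfrak c$-module $L/R$ has rank $r-1$. Also $K:L=uR$ and $K:S=\mathfrak c=u\mathfrak c$, so (F1) gives $\ell(S/L)=N$. Adding lengths along $S\supseteq L\supseteq R\supseteq\mathfrak c$ gives
$$\ell(S/\mathfrak c)=N+(r-1)N+N.\qquad\square$$

The next lemma is the main step.

**Lemma 2.** *Let $R$ be generalized Gorenstein, with $\mathfrak m^2=x\mathfrak m$ for some $x\in\mathfrak m$. Put $\mathfrak c_i=x^iR+\mathfrak c$ for $0\le i\le N$. Then:*

*(a) $\mathfrak c=x^NS$.*

*(b) $R=\mathfrak c_0\supsetneq\mathfrak c_1\supsetneq\dots\supsetneq\mathfrak c_N=\mathfrak c$, and $zS=x^iS$ for every $z\in\mathfrak c_i\setminus\mathfrak c_{i+1}$ with $0\le i<N$.*

*Proof.* If $R$ is Gorenstein, then $S=K^n\cong R$, so $S=S:S=R$ and $N=0$. There is nothing more to prove, so assume that $R$ is not Gorenstein. Put $e=e(R)$.

(a) The ring $R/xR$ has length $e$, and its maximal ideal is nonzero with square zero. That ideal is therefore its socle, and $r=e-1$. Since $R/\mathfrak c$ has length $N$, it is killed by $x^N$. Hence $x^NS\subseteq\mathfrak c$. By Lemma 1 and (F2),
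$$\ell(S/\mathfrak c)=eN=\ell(S/x^NS),$$
so the inclusion is an equality.

(b) By (a) we have $\mathfrak c_iS=x^iS$, so the ideals $\mathfrak c_i$ are distinct. As $\ell(R/\mathfrak c)=N$, each $\mathfrak c_i/\mathfrak c_{i+1}$ has length one, and so $\mathfrak m\mathfrak c_i\subseteq\mathfrak c_{i+1}$. An element $z\in\mathfrak c_i\setminus\mathfrak c_{i+1}$ therefore has the form
$$z=x^i(b+x^{N-i}s),\qquad b\in R\setminus\mathfrak m,\quad s\in S.$$
The second factor is a unit of $S$, because $x$ lies in the Jacobson radical of $S$. $\square$

The last lemma is classical. It goes back to Bass [2], and the idea of comparing the generators of $J$ and $J^2$ is that of Sally and Vasconcelos [12].

**Lemma 3.** *If $e(S_M)\le2$ for every maximal ideal $M$ of $S$, then every regular ideal $J$ of $S$ is stable.*

*Proof.* Fix $M$. By (F2), the $S/M$-vector spaces $V=J/MJ$ and $W=J^2/MJ^2$ have dimension at most two. Choose $f,g\in J$ spanning $V$, so that $f^2,fg,g^2$ span $W$. If $fg=0$ in $W$, put $z_M=f+g$. Otherwise $W$ is spanned by $fg$ and one of $f^2,g^2$, and we put $z_M=f$ or $z_M=g$ accordingly. In each case $z_MV=W$.

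By the Chinese remainder theorem there is $z\in J$ with $z\equiv z_M \pmod{MJ}$ for each of the finitely many $M$. Then $J^2=zJ+MJ^2$ for every $M$, and Nakayama's lemma gives $J^2=zJ$. $\square$

## 4. Proof of the theorem

If $R$ is Arf, then the integrally closed ideal $\mathfrak m$ is stable. By (F3), we may therefore assume in both directions that $R$ has minimal multiplicity and that $\mathfrak m^2=x\mathfrak m$ with $x\in\mathfrak m$. Thus Lemma 2 applies.

**"If."** Assume that $e(S_M)\le 2$ for all $M$. Let $J$ be an integrally closed regular ideal of $R$. Since $S$ is finite over $R$, the determinant trick shows that $JS\cap R$ is integral over $J$. Hence $J=JS\cap R$.

If $J\subseteq\mathfrak c$, then $JS\subseteq R$. So $J=JS$ is an ideal of $S$, and it is stable by Lemma 3.

Otherwise, choose $i<N$ with $J\subseteq\mathfrak c_i$ and $J\not\subseteq\mathfrak c_{i+1}$. Lemma 2 gives $JS\supseteq x^iS\supseteq\mathfrak c_i$, so $J=\mathfrak c_i$. Since $\mathfrak c^2=x^N\mathfrak c\subseteq x^iJ$, we get
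$$J^2=x^iJ+\mathfrak c^2=x^iJ.$$
Thus $J$ is stable in both cases, and $R$ is Arf.

**"Only if."** Assume that $R$ is Arf. Let $M$ be a maximal ideal of $S$, and put $y=x^N$. Then $yM\subseteq\mathfrak c$ is a regular ideal of $R$. We claim that it is integrally closed.

Let $z\in R$ be integral over $yM$, and put $w=z/y$. Dividing an equation of integral dependence of degree $n$ by $y^n$ gives
$$w^n+b_1w^{n-1}+\dots+b_n=0,\qquad b_j\in M.$$
If $z\notin\mathfrak c$, then $y\in zS$ by Lemma 2(b), so $ws=1$ for some $s\in S$. Multiplying the equation by $s^n$ gives $1\in M$, a contradiction. Hence $z\in\mathfrak c=yS$, that is, $w\in S$. The equation now gives $w^n\in M$. So $w\in M$ and $z\in yM$, which proves the claim.

As $R$ is Arf, $yM$ is stable. Cancelling $y^2$, we get $M^2=vM$ for some nonzerodivisor $v\in M$. Then $(yv^{-1}M)M=yM\subseteq K$, so by $(*)$,
$$K:S=yS\ \subseteq\ yv^{-1}M\ \subseteq\ K:M.$$
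By (F1),
$$\ell(M/vS)=\ell(yv^{-1}M/yS)\le\ell\big((K:M)/(K:S)\big)=\ell(S/M).$$
Thus the $S/M$-vector space $M/vS$ has dimension at most one, and (F2) gives
$$e(S_M)\le\ell_{S_M}(S_M/vS_M)\le2.\qquad\blacksquare$$

## 5. Numerical semigroup rings

Let $H$ be a numerical semigroup with minimal generators $a_1<\dots<a_p$, and let $k$ be a field. Suppose that $R=k[[t^{a_1},\dots,t^{a_p}]]$ is generalized Gorenstein. By [4, Corollary 1.3], $R$ is Arf if and only if it has minimal multiplicity, $Na_1+2\in H$, and $a_j+2\in H$ for all $j\ge2$. Lemma 2 shows that the conditions on $a_2,\dots,a_p$ can be dropped.

**Corollary.** *The ring $R$ is Arf if and only if it has minimal multiplicity and $Na_1+2\in H$.*

*Proof.* We may assume that $R$ has minimal multiplicity. The element $x=t^{a_1}$ generates a reduction of $\mathfrak m$, so $\mathfrak m^2=x\mathfrak m$ by (F2). Since $R\subseteq S\subseteq k[[t]]$, the ring $S$ is local, and $e(S)$ is the least positive $t$-adic order of an element of $S$. Hence $e(S)\le2$ if and only if $S$ has an element of order $2$.

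By Lemma 2, $R$ contains $x^NS$, and every other element of $R$ has order less than $Na_1$. So $S$ has an element of order $2$ if and only if $Na_1+2\in H$. Now apply the theorem. $\square$
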